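# Square-root growth of cocycles on rank one groups: a midpoint and a commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucher and Grützner proved that a uniformly bounded Hilbert representation of a rank one simple Lie group, with a spectral gap and nonzero first cohomology, has a cocycle that grows like the square root of the distance. We give a short proof without harmonic maps. The lower bound comes from the parallelogram law, and the upper bound from a commutation relation in $\mathfrak{sl}_2(\mathbb R)$. The argument also shows exactly which cocycles have square-root growth when there is no spectral gap.

## 1. Introduction

Let $G$ be a connected simple Lie group of real rank one with finite centre, and let $K$ be a maximal compact subgroup. Let $o$ be the base point of the symmetric space $G/K$, and put $|g|=d(go,o)$.

Let $\pi$ be a strongly continuous representation of $G$ on a nonzero Hilbert space $\mathcal H$, with
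$$L:=\sup_{g\in G}\|\pi(g)\|<\infty .$$
A *cocycle* is a continuous map $b:G\to\mathcal H$ with $b(gh)=b(g)+\pi(g)b(h)$. It defines an affine action
$$g\cdot v=\pi(g)v+b(g),$$
and it is a *coboundary* exactly when this action has a fixed point.

As in [BG], $\pi$ has a *spectral gap* if the space of invariant vectors has a closed invariant complement $\mathcal H_0$ without almost invariant vectors. This means that for some compact $Q\subset G$ and some $\kappa>0$,
$$\sup_{q\in Q}\|\pi(q)v-v\|\ge\kappa\|v\|\qquad(v\in\mathcal H_0).$$

**Theorem 1** (Boucher–Grützner [BG, Theorem 1.5]). *Suppose that $\pi$ has a spectral gap and $H^1(G,\pi)\neq0$. Then there are a cocycle $b$ and constants $c,C>0$ such that*
$$c\sqrt{|g|}\le\|b(g)\|\le C\sqrt{|g|}$$
*outside a compact subset of $G$. In fact, every cocycle that is not a coboundary has this property.*

### Previous work

For unitary representations, square-root growth follows from work of Shalom and Gromov on equivariant harmonic maps; see [BHV, §3.3] and [CTV, Proposition 3.9].

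The proof in [BG], which is the only earlier proof of Theorem 1 that I know, extends this method. It has four stages:

1. Renorm the space and obtain a contracting Markov operator by the method of Druţu and Nowak.
2. Use the Gelfand pair $(G,K)$ and a mean value characterisation to produce a harmonic map $G/K\to\mathcal H$.
3. Bound the Hilbert–Schmidt norm of its differential from above and below.
4. Solve the differential equation given by the radial part of the Laplacian.

Lower bounds of order $\sqrt n$ for the *maximum* of a suitable unitary cocycle on a ball of radius $n$ go back to Lafforgue [L], who used circumcentres. López Neumann and Paucar [LP] extended them to isometric actions on uniformly convex spaces.

### What is new

The proof in §2 uses none of the four stages above. Apart from two textbook facts about $G$, it needs only smoothing by convolution and the amenability of solvable groups.

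The main new step is the upper bound. We write the derivative of the cocycle along a geodesic as a commutator and estimate its two terms in two different Hilbert norms. For the lower bound we use a midpoint variant of Lafforgue's argument, which needs no invariant norm.

The proof also gives a statement with no spectral gap hypothesis. Normalise the metric as in §2, and put
$$S=\{g\in G:|g|\le1\},\qquad \delta(b)=\inf_{v\in\mathcal H}\ \max_{s\in S}\|s\cdot v-v\|.$$

**Theorem 2.** *There is a constant $C_G$, depending only on $G$, such that every cocycle of every uniformly bounded Hilbert representation of $G$ satisfies*
$$\frac{\delta(b)}{4L^2}\le\liminf_{g\to\infty}\frac{\|b(g)\|}{\sqrt{|g|}}\le\limsup_{g\to\infty}\frac{\|b(g)\|}{\sqrt{|g|}}\le C_GL^3\,\delta(b).$$
*Thus $\|b(g)\|$ has order exactly $\sqrt{|g|}$ if $b$ is nonzero in reduced cohomology, and is $o(\sqrt{|g|})$ otherwise.*

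For unitary cocycles averaged along a random walk, an analogous criterion appears in [EO].

Section 3 proves Theorem 2 and recovers the corollary of [BG] on $\mathrm{Sp}(n,1)$. Section 4 gives a short direct proof of the other theorem of [BG], an amenability criterion. That section streamlines the known method of Naor and Peres and is independent of the rest.

## 2. Proof of Theorem 1

We regard $\mathcal H$ as a real Hilbert space. We use two standard facts about $G$; see [Kn, Chapter VI].

**(A)** The group $K$ is connected and acts transitively on each sphere centred at $o$. In particular, $|g|=|h|$ implies $h\in KgK$.

**(B)** The Lie algebra of $G$ contains elements $Y,E,F$ with
$$[Y,E]=E,\qquad [Y,F]=-F,\qquad [E,F]=Y,$$
such that $t\mapsto a_to$ is a nonconstant geodesic, where $a_t=\exp(tY)$.

The elements in (B) form a rescaled $\mathfrak{sl}_2$-triple attached to a restricted root. Scaling the metric does not affect Theorem 1, so we assume $|a_t|=|t|$.

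Fix a cocycle $b$, and write $\delta=\delta(b)$ and $\beta=\max_{k\in K}\|b(k)\|$. The cocycle identity and the relation $b(g^{-1})=-\pi(g^{-1})b(g)$ give
$$\|b(g_1^{\pm1}\cdots g_n^{\pm1})\|\le L\sum_{i=1}^n\|b(g_i)\|.\tag{1}$$

### The lower bound

**Lemma 3.** *If $|g|\ge1$, then $\displaystyle\|b(g)\|\ge\frac{\delta}{4L^2}\sqrt{|g|}-\frac32\beta$.*

*Proof.* Put
$$R_n=\inf_{v\in\mathcal H}\ \max_{h\in S^n}\|h\cdot v\|^2 ,\qquad S^0=\{e\}.$$
Given $v$, choose $s\in S$ with $\|s\cdot v-v\|\ge\delta$, and let $m$ be the midpoint of $v$ and $s\cdot v$. Affine maps preserve midpoints, so the parallelogram law gives
$$\frac{\|h\cdot v\|^2+\|hs\cdot v\|^2}{2}=\|h\cdot m\|^2+\frac{\|\pi(h)(s\cdot v-v)\|^2}{4}\ge\|h\cdot m\|^2+\frac{\delta^2}{4L^2}.$$
If $h\in S^n$, then both $h$ and $hs$ lie in $S^{n+1}$. Taking the maximum over $h\in S^n$ and then the infimum over $v$ yields $R_{n+1}\ge R_n+\delta^2/(4L^2)$. Hence $R_n\ge n\delta^2/(4L^2)$.

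Apply this with $n=\lceil|g|\rceil\le2|g|$ and $v=0$. We obtain $h\in G$ with
$$|h|\le2|g|\qquad\text{and}\qquad\|b(h)\|\ge\frac{\delta}{2L}\sqrt{|g|}.$$

Now consider the continuous function $k\mapsto|g^{-1}kg|=d(kgo,go)$ on $K$. It vanishes at $e$, and it equals $2|g|$ when $k$ sends $go$ to the opposite point of its sphere. By (A) and the intermediate value theorem, it takes the value $|h|$. Therefore $h\in Kg^{-1}KgK$, and (1) gives
$$\|b(h)\|\le2L\|b(g)\|+3L\beta .$$
Comparing the two bounds on $\|b(h)\|$ proves the lemma. ∎

The spectral gap enters only through the following standard observation, which goes back to Guichardet.

**Lemma 4.** *If $\pi$ has a spectral gap and $\delta=0$, then $b$ is a coboundary.*

*Proof.* Choose $v_j$ such that the cocycles $b_j(g)=g\cdot v_j-v_j$ tend to $0$ uniformly on $S$. By (1), they tend to $0$ uniformly on every compact set. Adding an invariant vector to $v_j$ does not change $b_j$, so we may take $v_j\in\mathcal H_0$. Then
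$$\kappa\|v_i-v_j\|\le\sup_{q\in Q}\|b_i(q)-b_j(q)\|\longrightarrow0 .$$
So $(v_j)$ converges, and its limit is a fixed point. ∎

### The upper bound

Recall that a vector $u$ in a continuous Banach representation of $G$ is *smooth* if its orbit map is smooth. Differentiation defines a representation $u\mapsto Zu$ of the Lie algebra on the smooth vectors. Averaging any vector against a function in $C_c^\infty(G)$ produces a smooth vector.

The next lemma combines Day–Dixmier unitarisation of an amenable subgroup (compare [ACD, Lemma 2.1]) with a differentiated form of Mautner's argument.

**Lemma 5.** *Let $N\in\{E,F\}$, and let $u\in\mathcal H$ be smooth. Then for $t\ge0$,*
$$\Big\|\int_0^t\pi(a_s)Nu\,ds\Big\|^2\le2L^4\,t\,\|u\|\,\|N^2u\|.$$

*Proof.* Write $[Y,N]=\varepsilon N$ with $\varepsilon=\pm1$. The group $P$ generated by all $a_s$ and $\exp(rN)$ is solvable, so it has a right-invariant mean. Averaging $p\mapsto\langle\pi(p)v,\pi(p)w\rangle$ with this mean gives a $P$-invariant inner product $\langle v,w\rangle_P$, and
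$$L^{-1}\|v\|\le\|v\|_P\le L\|v\|.$$

For this inner product, $\pi(a_s)$ is orthogonal and $N$ is skew-symmetric on smooth vectors. Also $\pi(a_s)N=e^{\varepsilon s}N\pi(a_s)$. Hence
$$\varphi(s):=\langle\pi(a_s)Nu,Nu\rangle_P=-e^{\varepsilon s}\langle\pi(a_s)u,N^2u\rangle_P .$$
The first expression shows that $\varphi$ is even. The second, evaluated at whichever of $\pm s$ makes the exponent nonpositive, then gives
$$|\varphi(s)|\le e^{-|s|}\,\|u\|_P\|N^2u\|_P .$$
Therefore
$$\Big\|\int_0^t\pi(a_s)Nu\,ds\Big\|_P^2=\int_0^t\!\!\int_0^t\varphi(s-s')\,ds\,ds'\le2t\,\|u\|_P\|N^2u\|_P .$$
Returning to the original norm costs a factor of at most $L^4$. ∎

**Lemma 6.** *Every cocycle satisfies $\|b(g)\|=O(\sqrt{|g|})$ as $g\to\infty$.*

*Proof.* Make the affine action linear by letting $G$ act on $\mathcal H\oplus\mathbb R$ through
$$\hat\pi(g)(v,\lambda)=(\pi(g)v+\lambda b(g),\lambda).$$
This continuous representation restricts to $\pi$ on $\mathcal H$. Fix $f\in C_c^\infty(G)$ supported in $S$ with $\int f=1$, and form the smooth vector
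$$\xi=\int_Gf(g)\,\hat\pi(g)(0,1)\,dg=(x,1).$$
The last coordinate is invariant, so $E\xi$, $F\xi$ and $Y\xi$ are smooth vectors of $\mathcal H$. Since $Y=[E,F]$,
$$a_t\cdot x-x=\int_0^t\pi(a_s)Y\xi\,ds=\int_0^t\pi(a_s)E(F\xi)\,ds-\int_0^t\pi(a_s)F(E\xi)\,ds .$$
Lemma 5 bounds both integrals on the right by $O(\sqrt t)$. The left side differs from $b(a_t)$ by $\pi(a_t)x-x$, which is bounded.

Finally, $g\in Ka_{|g|}K$ by (A), so (1) gives $\|b(g)\|\le L\|b(a_{|g|})\|+2L\beta$. Altogether,
$$\limsup_{g\to\infty}\frac{\|b(g)\|}{\sqrt{|g|}}\le\sqrt2\,L^3\Big(\sqrt{\|F\xi\|\,\|E^2F\xi\|}+\sqrt{\|E\xi\|\,\|F^2E\xi\|}\Big).\tag{2}$$
The right side is finite. ∎

**Proof of Theorem 1.** Since $H^1(G,\pi)\ne0$, some cocycle is not a coboundary. For any such cocycle, Lemma 4 gives $\delta>0$. Lemmas 3 and 6 then give the two bounds. ∎

## 3. Two consequences

**Proof of Theorem 2.** The lower bound is Lemma 3.

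For the upper bound, move the derivatives in (2) onto $f$. Each of the four vectors there has the form $\int f_1(g)b(g)\,dg$, where $f_1$ is an iterated derivative of $f$. The function $f_1$ is supported in $S$ and does not depend on $\pi$ or $b$. Hence
$$\limsup_{g\to\infty}\frac{\|b(g)\|}{\sqrt{|g|}}\le C_GL^3\max_{s\in S}\|b(s)\| .$$
Apply this to the cocycle $g\mapsto g\cdot v-v$, which differs from $b$ by a bounded function, and take the infimum over $v$.

For the last assertion, (1) shows that $\delta(b)=0$ exactly when $b$ is a limit of coboundaries, uniformly on compact sets. This is the definition of vanishing in reduced cohomology. ∎

**Corollary 7** ([BG, Corollary 1.7]). *For $n\ge2$, the group $\mathrm{Sp}(n,1)$ has a uniformly bounded Hilbert representation with a cocycle of growth exactly $\sqrt{|g|}$.*

*Proof.* As in [BG], we take the representation from Nishikawa. By [N, Theorem 2.7 and the proof of Lemma 2.3], the top-degree forms of integral zero on the boundary of $G/K$ have a Hilbert completion with the following properties. The natural representation on it is continuous and uniformly bounded, has a proper cocycle, and has no nonzero $K$-fixed vector.

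The last property gives $\int_K\pi(k)v\,dk=0$ for every $v$. Hence
$$\|v\|=\Big\|\int_K(v-\pi(k)v)\,dk\Big\|\le\max_{k\in K}\|\pi(k)v-v\|.$$
So $\pi$ has a spectral gap. A proper cocycle is not a coboundary, and Theorem 1 applies. ∎

## 4. The amenability criterion

A Banach space $B$ is *$p$-uniformly smooth*, where $1<p\le2$, if its modulus of smoothness satisfies $\rho_B(\tau)\le A\tau^p$ for some $A$. By homogeneity, this gives
$$\|x+y\|+\|x-y\|\le2\|x\|+2A\|x\|^{1-p}\|y\|^p\qquad(x\ne0).\tag{3}$$

**Theorem 8** ([BG, Theorem 1.4]). *Let $\Gamma$ be a group with a finite symmetric generating set $T$ and word length $|\cdot|_T$. Let $b$ be a cocycle for a uniformly bounded representation $\pi$ of $\Gamma$ on a $p$-uniformly smooth space. If $\|b(g)\|/|g|_T^{1/p}\to\infty$ as $g\to\infty$, then $\Gamma$ is amenable.*

The proof in [BG] renorms the space and then invokes an inequality of Naor and Peres [NP, Theorem 2.1]; see also [LP] for the isometric case. We run the forward–backward martingale argument of [NP] directly in the given norm. The only result we quote is Kesten's theorem [Ke]: for nonamenable $\Gamma$, the simple random walk operator on $\ell^2(\Gamma)$ has norm $\rho<1$.

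*Proof.* **Step 1: Pisier's martingale inequality [P].** Let $x\in B$, and let $D$ be a finitely valued random vector with mean zero. We claim that
$$\mathbb E\|x+D\|^p\le\|x\|^p+(2pA+1)\,\mathbb E\|D\|^p.\tag{4}$$
We may assume $x\neq0$. Put $\Delta=\|x+D\|-\|x\|$, so that $|\Delta|\le\|D\|$. Jensen's inequality gives $\mathbb E\|x-D\|\ge\|x\|$, so (3) yields
$$\mathbb E\Delta\le2A\|x\|^{1-p}\,\mathbb E\|D\|^p .$$
Integrating the inequality $|r^{p-1}-s^{p-1}|\le|r-s|^{p-1}$, valid for $r,s\ge0$, gives
$$\|x+D\|^p\le\|x\|^p+p\|x\|^{p-1}\Delta+|\Delta|^p .$$
Taking expectations proves (4).

**Step 2: a telescoping sum.** Let $s_1,\dots,s_{2n}$ be independent and uniform in $T$. Put $W_j=s_1\cdots s_j$, with $W_0=e$, and let $m=\mathbb E\,b(s_1)$. Define
$$M=\sum_{k=1}^n\big(W_{2k}\cdot0-W_{2k-1}\cdot m\big)=\sum_{k=1}^n\pi(W_{2k-1})\big(b(s_{2k})-m\big).$$
The terms are uniformly bounded. The $k$-th term has mean zero given $s_1,\dots,s_{2k-1}$, and these variables determine the earlier terms. Applying (4) repeatedly gives $\mathbb E\|M\|^p=O(n)$.

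Let $M^*$ be the same sum for the reversed steps $s_{2n}^{-1},\dots,s_1^{-1}$. It has the same law as $M$. The reversed walk is $W_j^*=W_{2n}^{-1}W_{2n-j}$, so after reindexing,
$$\pi(W_{2n})M^*=\sum_{k=1}^n\big(W_{2k-2}\cdot0-W_{2k-1}\cdot m\big).$$
Subtracting gives
$$b(W_{2n})=M-\pi(W_{2n})M^* .$$
Since $\pi$ is uniformly bounded, $\mathbb E\|b(W_{2n})\|\le Cn^{1/p}$ for some constant $C>0$. By Markov's inequality, $\|b(W_{2n})\|\le2Cn^{1/p}$ with probability at least $1/2$.

**Step 3: escape.** Suppose that $\Gamma$ is not amenable. By Kesten's theorem, $\mathbb P(W_{2n}=g)\le\rho^{2n}$ for every $g$. So for small enough $\eta>0$,
$$\mathbb P\big(|W_{2n}|_T\le\eta n\big)\le(|T|+1)^{\eta n}\rho^{2n}\longrightarrow0 .$$
For every large $n$ there is therefore an element $g_n$ with $|g_n|_T>\eta n$ and
$$\|b(g_n)\|\le2Cn^{1/p}\le2C\eta^{-1/p}|g_n|_T^{1/p}.$$
This contradicts the hypothesis. ∎

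## References

Statement numbers for [BG] and [N] refer to the arXiv versions.

[ACD] F. Astengo, M. Cowling, B. Di Blasio, *Uniformly bounded representations of $SL(2,\mathbb R)$*, arXiv:1706.09312.

[BG] K. Boucher, G. Grützner, *Uniformly affine actions on Banach spaces: growth of cocycles*, Groups Geom. Dyn. (2026), DOI 10.4171/GGD/987; arXiv:2601.06322.

[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[CTV] Y. de Cornulier, R. Tessera, A. Valette, *Isometric group actions on Hilbert spaces: growth of cocycles*, Geom. Funct. Anal. 17 (2007), 770–792.

[EO] A. Erschler, N. Ozawa, *Finite-dimensional representations constructed from random walks*, arXiv:1609.08585.

[Ke] H. Kesten, *Full Banach mean values on countable groups*, Math. Scand. 7 (1959), 146–156.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

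[L] V. Lafforgue, *Une remarque sur les fonctions conditionnellement de type négatif*, C. R. Math. Acad. Sci. Paris 342 (2006), 497–499.

[LP] A. López Neumann, J. Paucar, *On growth of cocycles of isometric representations on $L^p$-spaces*, arXiv:2501.12808.

[N] S. Nishikawa, *$\mathrm{Sp}(n,1)$ admits a proper 1-cocycle for a uniformly bounded representation*, arXiv:2003.03769.

[NP] A. Naor, Y. Peres, *Embeddings of discrete groups and the speed of random walks*, Int. Math. Res. Not. (2008); arXiv:0708.0853.

[P] G. Pisier, *Martingales with values in uniformly convex spaces*, Israel J. Math. 20 (1975), 326–350.
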